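\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathcal{B}}

\title{Determining a graph from its unlabelled recolouring graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Bell $k$-colouring graph $\B_k(G)$ has a vertex for every partition of $V(G)$ into at most~$k$ independent sets, two partitions being adjacent when one arises from the other by moving a single vertex. It is what remains of the $k$-recolouring graph once the names of the colours are forgotten. When the colours keep their names, $\chi(G)+1$ of them are known to determine~$G$.

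We prove that without names $\chi(G)+2$ colours suffice: every graph~$G$ with no universal vertex is determined by $\B_k(G)$ for every $k\ge\chi(G)+2$, even if~$k$ is unknown. An infinite family of examples shows that this bound cannot be lowered.

We then show that $\chi(G)+1$ colours do suffice for graphs having an optimal colouring in which every class has at least three vertices. These results settle two conjectures of Hearn.
\end{abstract}

\section{Introduction and main results}

\subsection{Labelled and unlabelled recolouring}

All graphs in this paper are finite and simple. The \emph{$k$-recolouring graph} $\mathcal{C}_k(G)$ records how the proper colourings of a graph~$G$ with colours $1,\ldots,k$ can be turned into one another by changing one vertex at a time. Asgarli \textit{et al.}~\cite{AKLR} asked whether these graphs retain enough information to recover~$G$. Hogan \textit{et al.}~\cite{HSTT} proved that a single one does if $k>5|V(G)|^2$. The optimal bound was then found by two groups independently.

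\begin{theorem}[Berthe \textit{et al.}~\cite{BBHHHP}; Asgarli \textit{et al.}~\cite{AKL}]\label{thm:labelled}
Every graph~$G$ is determined by $\mathcal{C}_k(G)$ whenever $k>\chi(G)$, and the value of~$k$ need not be known.
\end{theorem}

\noindent
Often only the colour classes matter, and not their names. The corresponding reconfiguration graph is the \emph{Bell $k$-colouring graph} $\B_k(G)$; see \cite{FM,Haas} for earlier work on it. Its vertices are the partitions of $V(G)$ into at most~$k$ independent sets. Two partitions are adjacent if one is obtained from the other by moving one vertex to a different part, or to a new part of its own.

The proof of Theorem~\ref{thm:labelled} in~\cite{BBHHHP} finds the vertices of~$G$ among the neighbours of an optimal colouring, by giving each vertex in turn an unused colour. For partitions this breaks down. A vertex that is alone in its part is not seen at all, and the two vertices of a part of size two produce the same neighbour. Some information really is lost: a \emph{universal} vertex (one adjacent to all others) is always alone, so deleting it and decreasing~$k$ by one does not change the Bell colouring graph.

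Asgarli \textit{et al.}~\cite{ABell} showed that a tree~$T$ is determined by $\B_3(T)$. They also showed that, up to universal vertices, every graph is determined by a multigraph version of the Bell colouring graph in which the number of parts is not limited. Hearn~\cite{Hearn} removed the need for multiple edges. For a limited number of parts, Hearn proved that an $n$-vertex graph of maximum degree less than $\frac19n-\frac13$ is determined by $\B_k(G)$ if $k>\chi(G)$, and made two conjectures about general graphs \cite[Conjectures~1.6 and~1.7]{Hearn}. We prove both.

\subsection{Two spare colours}

Our main result is the unlabelled counterpart of Theorem~\ref{thm:labelled}. Its first assertion is Conjecture~1.7 of~\cite{Hearn}.

\begin{theorem}\label{thm:two}
Let~$G$ and~$G'$ be graphs without universal vertices, and let $k\ge\chi(G)+2$ and $k'\ge\chi(G')+2$. If $\B_k(G)\cong\B_{k'}(G')$, then $G\cong G'$.

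If the complement of~$G$ is not a disjoint union of stars, then the assumption on~$k'$ can be omitted.
\end{theorem}

\noindent
Taking~$k$ and~$k'$ large gives Hearn's theorem for an unlimited number of parts, with a different proof. The number of vertices of $\B_k(G)$ increases strictly with~$k$ in the range $\chi(G)\le k\le|V(G)|$, so the theorem also recovers $\min\{k,|V(G)|\}$.

If the complement of~$G$ is triangle-free, then the partitions of~$G$ into independent sets are the matchings of the complement. For a graph~$F$, let $\mathcal{M}_t(F)$ be the graph on the matchings of~$F$ of size at least~$t$, where one step adds an edge, removes an edge, or replaces an edge by one that meets it. Write $\nu(F)$ for the matching number. Theorem~\ref{thm:two} then reads as follows.

\begin{corollary}
Let~$F$ and~$F'$ be triangle-free graphs without isolated vertices, and let $t\le\nu(F)-2$ and $t'\le\nu(F')-2$. If $\mathcal{M}_t(F)\cong\mathcal{M}_{t'}(F')$, then $F\cong F'$.
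\end{corollary}

\noindent
From~\cite{BBHHHP} we take the plan of starting at an optimal colouring and concluding by a comparison of sizes. Pairs of neighbours of a partition that have two further common neighbours already play a role in~\cite{Hearn}. We isolate one such configuration, which we call a \emph{link}, and show that wherever it occurs it certifies two unused colours and a specific non-edge of~$G$. Links alone do not reveal the colour classes, because at short range a large class looks like many classes of size two. We tell these apart by following a closed walk that empties a class one vertex at a time.

\subsection{One spare colour}

Rozho\v{n} and \v{S}\'amal (see~\cite{Hearn}) found two pairs of graphs on at most four vertices which show that $\chi(G)+1$ colours are not always enough. One of these pairs begins an infinite family, so the bound in Theorem~\ref{thm:two} cannot be lowered even for large graphs.

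\begin{proposition}\label{prop:sharp}
For all $m\ge2$ and $a_1,\ldots,a_m\ge1$ there are non-isomorphic graphs~$G$ and~$G'$ without universal vertices such that $\B_{\chi(G)+1}(G)$ and $\B_{\chi(G')+m}(G')$ are both isomorphic to the Cartesian product $K_{a_1+1}\mathbin{\square}\cdots\mathbin{\square}K_{a_m+1}$.
\end{proposition}

\noindent
These examples rely on small colour classes. Without such classes one spare colour is enough, which is Conjecture~1.6 of~\cite{Hearn}.

\begin{theorem}\label{thm:one}
Suppose that each of~$G$ and~$G'$ has a colouring with the minimum number of colours in which every class has at least three vertices. Let $k>\chi(G)$ and $k'>\chi(G')$. If $\B_k(G)\cong\B_{k'}(G')$, then $G\cong G'$.
\end{theorem}

\noindent
Hearn's maximum degree condition is used in~\cite{Hearn} to guarantee classes of size at least four, so Theorem~\ref{thm:one} contains that result. We do not obtain a full classification for $k=\chi(G)+1$; see Question~\ref{q:last}.

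\paragraph*{Organisation of the paper}\mbox{}\\*
Section~\ref{sec:local} describes the small subgraphs of Bell colouring graphs that we use. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. Section~\ref{sec:one} contains the proofs of Theorem~\ref{thm:one} and Proposition~\ref{prop:sharp}.

\section{Triangles, squares and links}\label{sec:local}

It is convenient to work with the complement~$F$ of~$G$. From now on a \emph{partition} is a partition of $V(F)$ into cliques of~$F$, and $\B=\B_k(G)$. The edges of~$\B$ are called \emph{moves}; the word ``edge'' refers to~$F$ unless stated otherwise. The \emph{room} of a partition~$P$ is $k-|P|$. Two vertices in the same part are \emph{partners}, and a vertex without partners is a \emph{singleton}.

Let $D(P,Q)$ be the set of pairs that are partners in exactly one of~$P$ and~$Q$. Then
\[
D(P,Q)\subseteq E(F)\qquad\text{and}\qquad D(P,R)=D(P,Q)\mathbin{\triangle}D(Q,R).
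\]
We say that~$P$ and~$Q$ \emph{agree off}~$v$ if every pair in $D(P,Q)$ contains~$v$. Distinct partitions in~$\B$ are adjacent precisely when they agree off some vertex~$v$, and we call~$v$ a \emph{mover} of the move. In particular they are non-adjacent if $D(P,Q)$ contains two disjoint pairs.

If~$v$ is a mover of~$PQ$, then its sets of partners in~$P$ and~$Q$ are disjoint, and $D(P,Q)$ consists of the pairs joining~$v$ to these two sets. So the mover is unique unless $D(P,Q)$ is a single pair~$uv$. In that case $\{u,v\}$ is a part of one partition, and~$u$ and~$v$ are singletons of the other. We call this a \emph{pair move} with \emph{label}~$uv$.

For a non-singleton~$u$ of~$P$, the \emph{split} $P^u$ is obtained by putting~$u$ in a new part. For $u\ne v$ we have $P^u=P^v$ if and only if $\{u,v\}$ is a part. Every neighbour of~$P$ with more parts than~$P$ is a split, and has exactly one part more. We write $P^{uv}$ for the result of removing~$u$ and~$v$ from their parts and making both singletons. If $uv\in E(F)$, we write $P_{uv}$ for the result of removing them and making $\{u,v\}$ a part.

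When a few partitions are compared we display only what changes. For example, $uv|wA$ has the parts $\{u,v\}$ and $\{w\}\cup A$, while in $uv|w$ the set~$A$ is a part by itself.

The following is immediate from the definitions.

\begin{observation}\label{obs:common}
Let~$X$ be a common neighbour of distinct non-adjacent partitions~$Q_1$ and~$Q_2$. Let~$x$ be a mover of~$XQ_1$ and~$y$ a mover of~$XQ_2$. Then $x\ne y$, and every pair in $D(Q_1,Q_2)$ contains~$x$ or~$y$. Moreover, $D(X,Q_1)$ consists of the pairs in $D(Q_1,Q_2)$ that contain~$x$ but not~$y$, and possibly the pair~$xy$.
\end{observation}

\subsection{Triangles and squares}

If $uvw$ is a triangle of~$F$, then four partitions of the form $uvw$, $uv|w$, $uw|v$, $vw|u$ make up a \emph{tetrahedron}. Any two of them differ in exactly two pairs. Hence a move lies in at most one tetrahedron, and a pair move lies in none. The three moves of a tetrahedron at any one of its members have three different movers.

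\begin{lemma}\label{lem:triangle}
In a triangle of~$\B$, either the three moves have a common mover, or the three partitions lie in a tetrahedron. In the second case, every common neighbour of the three is the fourth member of the tetrahedron or the partition $u|v|w$.
\end{lemma}

\begin{proof}
Let $D_1,D_2$ and $D_3=D_1\mathbin{\triangle}D_2$ be the three difference sets, and suppose there is no common mover. Then the movers~$u$ of~$D_1$ and~$v$ of~$D_2$ are distinct, and neither set equals $\{uv\}$. All pairs $ux\in D_1$ and $vy\in D_2$ other than~$uv$ belong to~$D_3$, whose pairs share a vertex. Hence there is a vertex~$w$ with $D_1\setminus\{uv\}=\{uw\}$, $D_2\setminus\{uv\}=\{vw\}$ and $D_3=\{uw,vw\}$. As~$w$ is not a common mover, $uv\in D_1\cap D_2$. So $uvw$ is a triangle of~$F$.

Suppose another vertex~$z$ is a partner of, say,~$u$. In a partition where $u,v$ are partners, $z$ is also a partner of~$v$. Pairs containing~$z$ never change, so $u,v$ are partners in all three partitions, a contradiction. Thus $\{u,v,w\}$ is a union of parts in all three. The number of pairs of partners within this set has the same parity in the three partitions, and it is even only for $u|v|w$. So they lie in a tetrahedron.

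Now let $Q_1,Q_2,Q_3$ lie in a tetrahedron, and let~$X$ be a common neighbour outside it. By the first part, $X$ agrees with~$Q_1$ off the mover of $Q_1Q_2$ and off the mover of $Q_1Q_3$. So $D(X,Q_1)$ is a single pair within $\{u,v,w\}$, and parity gives $X=u|v|w$.
\end{proof}

\noindent
If $\{u,v,w\}$ is a part of~$P$ and~$P$ has room at least~$2$, then the common neighbours of~$P$ and $u|v|w$ are exactly $P^u,P^v,P^w$, and these are pairwise adjacent. The converse also holds.

\begin{lemma}\label{lem:triple}
Let~$P$ and~$R$ be distinct and non-adjacent. If they have exactly three common neighbours, and these are pairwise adjacent, then $\{P,R\}=\{uvw,\;u|v|w\}$ for some triangle $uvw$ of~$F$.
\end{lemma}

\begin{proof}
Call the common neighbours $Q_1,Q_2,Q_3$. If they lie in a tetrahedron, then Lemma~\ref{lem:triangle} shows that one of $P,R$ is $u|v|w$ and the other is the fourth member. The latter is $uvw$, since $uvw$ is not adjacent to $u|v|w$.

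Suppose instead that the~$Q_i$ have a common mover~$v$, and let~$C_i$ be the set of partners of~$v$ in~$Q_i$. As~$P$ and~$R$ are non-adjacent, one of them, say~$P$, does not agree with the~$Q_i$ off~$v$. By Lemma~\ref{lem:triangle}, each move $Q_iQ_j$ then lies in a tetrahedron with~$P$ or has a second mover. Either way $|C_i|+|C_j|\le2$. At most one~$C_i$ is empty, so we may assume $C_1=\{u\}$ and $C_2=\{w\}$. The only mover of $Q_1Q_2$ is~$v$, so $P\in\{uvw,\;uw|v\}$. Now $uw\in D(P,Q_3)$, which forces $C_3=\varnothing$ and then $P=uw|v$.

The same argument shows that no other common neighbour of the~$Q_i$ fails to agree with them off~$v$. So $R=u|w|vB$ for some non-empty~$B$. But then $uw|vB$ is a fourth common neighbour of~$P$ and~$R$.
\end{proof}

\noindent
The next lemma lets us carry labels across squares.

\begin{lemma}\label{lem:square}
Let $X_1X_2Y_2Y_1$ be an induced $4$-cycle of~$\B$ in which $X_1X_2$ is a pair move with label~$e$. Then $e\in D(Y_1,Y_2)$.
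\end{lemma}

\begin{proof}
If $e\in D(X_1,Y_1)$, then a mover of $X_1Y_1$ belongs to~$e$ and is also a mover of $X_1X_2$. This makes~$Y_1$ and~$X_2$ adjacent. So $e\notin D(X_1,Y_1)$, and likewise $e\notin D(X_2,Y_2)$. Now take the symmetric difference along the path $Y_1X_1X_2Y_2$.
\end{proof}

\noindent
Call two moves \emph{coupled} if some move is opposite to each of them in an induced $4$-cycle. By Lemma~\ref{lem:square}, the labels of two coupled pair moves share a vertex.

\subsection{Links}

A \emph{link at}~$P$ is a move $R_0R$ between two partitions outside $N[P]$ with the following property: $R_0$ has exactly two neighbours $Q_1,Q_2$ in $N(P)$, these are non-adjacent, and both are adjacent to~$R$. We call $Q_1,Q_2$ the \emph{tips} of the link. The definition refers only to the abstract graph~$\B$.

An edge~$uv$ of~$F$ is \emph{visible for}~$P$ if neither end is a singleton, and~$u$ and~$v$ do not lie in a common part of size at most three.

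\begin{lemma}\label{lem:link}
If~$P$ has room at most~$1$, there are no links at~$P$. If~$P$ has room at least~$2$, the links at~$P$ are exactly the pair moves $P^{uv}P_{uv}$ with~$uv$ visible for~$P$. The tips of this link are~$P^u$ and~$P^v$.
\end{lemma}

\begin{proof}
Let~$P$ have room at least~$2$ and let~$uv$ be visible. Choose distinct partners~$u^*$ of~$u$ and~$v^*$ of~$v$ outside $\{u,v\}$. The disjoint pairs $uu^*$ and $vv^*$ lie in each of $D(P^u,P^v)$, $D(P,P^{uv})$ and $D(P,P_{uv})$. A common neighbour of~$P$ and $P^{uv}$ has $|P|+1$ parts, so it is a split~$P^x$ with~$x$ a singleton of $P^{uv}$. Hence it is~$P^u$ or~$P^v$. Both are adjacent to $P_{uv}$, so we have a link.

Conversely, let $R_0R$ be a link at~$P$ with tips $Q_1,Q_2$. We apply Lemma~\ref{lem:triangle} to the triangles $R_0RQ_1$ and $R_0RQ_2$. In each case we then list the possibilities for~$P$ using Observation~\ref{obs:common}, where~$x$ and~$y$ denote movers of $PQ_1$ and $PQ_2$.

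\medskip\noindent
\textbf{Case 1: each triangle has a common mover.}
The two movers differ because the tips are non-adjacent. So
\[
\{R_0,R\}=\{uv,\;u|v\},\qquad Q_1=u|vB,\qquad Q_2=uA|v,
\]
where~$A$ and~$B$ are parts of~$R$ avoiding~$u$ and~$v$. The set $D(Q_1,Q_2)$ consists of the star from~$u$ to~$A$ and the star from~$v$ to~$B$. Let~$P_0$ be the partition in which~$u$ has joined~$A$ and~$v$ has joined~$B$.

If $A\ne B$, the two stars are vertex-disjoint, so one is covered by~$x$ and the other by~$y$. If~$x$ covers the first, then $P=P_0$. If~$x$ covers the second, then~$P$ differs from $u|v$ at most in the pair~$xy$. This is impossible as $u|v\notin N[P]$.

If $A=B$, then $|A|\ge2$ because the tips are non-adjacent. So $\{x,y\}=\{u,v\}$ or $\{x,y\}=A$. The first option gives $P=P_0$ or $P\in\{R_0,R\}$. The second gives $P=ux|vy$. But then $uvx|y$ is a common neighbour of~$P$ and $uv|xy$, and $u|x|vy$ is a common neighbour of~$P$ and $u|v|xy$. Both belong to~$\B$ and neither is a tip, so~$R_0$ has a third neighbour in $N(P)$.

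Therefore $P=P_0$. This means that~$uv$ is visible, that the link is $P^{uv}P_{uv}$, and that~$P$ has room at least~$2$.

\medskip
It remains to exclude that one triangle, say $R_0RQ_1$, lies in a tetrahedron. Let~$w$ be the unique mover of $R_0R$. The tip~$Q_2$ is not in this tetrahedron, so it is obtained from~$R$ by moving~$w$. There are two cases.

\medskip\noindent
\textbf{Case 2: $\{R_0,R\}=\{uw|v,\;vw|u\}$.}
Here $Q_1\in\{uvw,\;uv|w\}$ and $Q_2=u|v|wA$. If $A=\varnothing$, then $Q_1=uvw$, and every common neighbour of the tips lies in the tetrahedron. So $A\ne\varnothing$.

If $Q_1=uvw$, then $\{x,y\}$ is $\{u,w\}$ or $\{v,w\}$. We get $P\in\{R_0,R\}$ if $y=w$, and $P=uv|wA$ if $x=w$.

If $Q_1=uv|w$, then $D(Q_1,Q_2)$ consists of~$uv$ and the star from~$w$ to~$A$. If $x\in\{u,v\}$, then~$P$ agrees with~$R_0$ or~$R$ off~$x$. So again $P=uv|wA$.

But now both $uvw$ and $uv|w$ are common neighbours of~$P$ and~$R_0$ in~$\B$, and only one of them is a tip.

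\medskip\noindent
\textbf{Case 3: $\{R_0,R\}=\{uvw,\;uv|w\}$.}
By symmetry $Q_1=uw|v$, and $Q_2=uv|wA$ with $A\ne\varnothing$. Now $D(Q_1,Q_2)$ consists of~$uv$, $uw$ and the star from~$w$ to~$A$. If $x\in\{u,v\}$, then $P\in\{R_0,R\}$. If $x=w$, then $P=u|v|wA$, and $vw|u$ is a third common neighbour of~$P$ and~$R_0$.

The only other option is $A=\{x\}$ and $y=u$, which gives $P=uwx|v$. Then $ux|vw$ is a common neighbour of~$P$ and $uvw|x$, and $ux|v|w$ is a common neighbour of~$P$ and $uv|w|x$. Neither is a tip and neither has more parts than~$Q_1$. So once more~$R_0$ has a third neighbour in $N(P)$.
\end{proof}

\section{Two spare colours --- proofs}\label{sec:two}

Let~$F'$ be the complement of~$G'$, let $\B'=\B_{k'}(G')$, and let $\varphi:\B\to\B'$ be an isomorphism.

\subsection{Recovering the parts}

In this subsection~$P$ is any partition with room at least~$2$ that has a visible edge, and $P'=\varphi(P)$. By Lemma~\ref{lem:link}, $P'$ also has room at least~$2$, and~$\varphi$ induces a bijection~$\psi$ between the visible edges for~$P$ and those for~$P'$. So the situation is symmetric, and each lemma below also holds for $\varphi^{-1}$.

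Let~$U$ and~$U'$ be the sets of ends of visible edges for~$P$ and~$P'$. Since~$\varphi$ maps tips to tips, the splits of the two ends of $\psi(ub)$ are $\varphi(P^u)$ and $\varphi(P^b)$.

\begin{lemma}\label{lem:theta}
There is a bijection $\theta:U\to U'$ such that $\varphi(P^u)=P'^{\,\theta(u)}$ for all $u\in U$, and $\psi(ub)=\theta(u)\theta(b)$ for every visible edge~$ub$.
\end{lemma}

\begin{proof}
Choose a visible edge~$ub$, and let $\theta(u)$ be the end of $\psi(ub)$ whose split is $\varphi(P^u)$. It suffices to show that this does not depend on~$b$, for then the same construction for $\varphi^{-1}$ gives the inverse. Let~$uc$ be another visible edge.

Suppose first that $\{b,c\}$ is not a part. Then each of~$b$ and~$c$ has a partner outside $\{u,b,c\}$. Remove $u,b,c$ from their parts, and add them back as $ub|c$ to form~$Y_1$ and as $uc|b$ to form~$Y_2$. Both have at most $|P|+2$ parts. The cycle $P_{ub}P^{ub}Y_2Y_1$ is induced, because the difference set of each diagonal contains~$ub$ and a pair joining~$c$ to a partner outside $\{u,b\}$. Similarly $P_{uc}P^{uc}Y_1Y_2$ is induced. So the two links are coupled, and hence $\psi(ub)$ and $\psi(uc)$ share a vertex. As $P^u,P^b,P^c$ are distinct, the split of that vertex is $\varphi(P^u)$, as required.

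Now suppose that $\{b,c\}$ is a part. Then $P^{ub}=P^{uc}$, and $P_{ub}$ is adjacent to $P_{uc}$. The difference set of $\varphi(P_{ub})$ and $\varphi(P_{uc})$ is $\{\psi(ub),\psi(uc)\}$, so again these edges share a vertex~$z$. Assume for a contradiction that $P'^{\,z}\ne\varphi(P^u)$. Then the two edges are~$zx$ and~$zy$, where $\{x,y\}$ is a part of~$P'$ with split $\varphi(P^u)$. Moreover, $\varphi$ maps $\{P_{ub},P_{uc}\}$ to $\{P'_{zx},P'_{zy}\}$.

Let~$Q$ be obtained from~$P$ by moving~$u$ to $\{b,c\}$. It is adjacent to $P$, $P^u$, $P_{ub}$ and $P_{uc}$. As $P'\varphi(P^u)$ is a pair move, Lemma~\ref{lem:triangle} shows that $\varphi(Q)$ is obtained from~$P'$ by moving~$x$, say, to another part~$C$. Since~$z$ is not a singleton, there is a vertex $t\in C\setminus\{z\}$. Then $D(\varphi(Q),P'_{zy})$ contains the disjoint pairs~$xt$ and~$zy$, although these two partitions are adjacent.
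\end{proof}

\noindent
Call a part \emph{large} if it has at least four vertices. All edges inside a large part are visible, so large parts are contained in~$U$.

\begin{lemma}\label{lem:large}
The map~$\theta$ sends every large part of~$P$ to a part of~$P'$.
\end{lemma}

\begin{proof}
Suppose not. Among all large parts of~$P$ or~$P'$ whose image under~$\theta$ or $\theta^{-1}$ is not a part, take a smallest one. By symmetry it is a part~$A$ of~$P$. We write $a'=\theta(a)$ and $T'=\theta(T)$ for $a\in A$ and $T\subseteq A$.

No part of~$P'$ is contained in~$A'$. Indeed, $A'$ contains no singleton and all pairs in~$A'$ are visible edges, so such a part would be large. It would be smaller than~$A$, and by minimality its preimage would be a part of~$P$ strictly inside~$A$. Hence every $a'\in A'$ has a partner $x_a\notin A'$ in~$P'$.

For $T\subseteq A$, let~$X_T$ be obtained from~$P$ by dividing~$A$ into~$T$ and $A\setminus T$, and put $Z_T=\varphi(X_T)$. Thus $X_\varnothing=X_A=P$. If~$S$ and~$T$ differ in one element, then~$X_S$ and~$X_T$ are adjacent. If they differ in two elements, then~$X_S$ and~$X_T$ are distinct and non-adjacent, because $|A|\ge4$. We prove the following by induction on~$|T|$.
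\begin{quote}
$(\ast)$\quad A vertex $p\notin T'$ is a partner of~$q$ in~$Z_T$ if and only if $q\notin T'$ and~$p$ is a partner of~$q$ in~$P'$.
\end{quote}
For $T=A$ this contradicts the existence of~$x_a$, since $Z_A=P'$.

Statement $(\ast)$ holds for $|T|\le1$ by Lemma~\ref{lem:theta}. It holds for $T=\{a,b\}$ because $X_T=P_{ab}$ lies in a link, so that~$Z_T$ is $P'_{a'b'}$ or $P'^{\,a'b'}$.

Let $|T|\ge3$. For $a\in T$ let~$y_a$ be a mover of $Z_TZ_{T-a}$. The vertices~$y_a$ are distinct, since the partitions $Z_{T-a}$ are pairwise distinct and non-adjacent. We claim that $y_a\ne b'$ for all $b\in T-a$. By induction, $D(Z_{T-a},Z_{T-a-b})$ contains $b'x_b$ and no other pair containing~$x_b$. So~$b'$ is a mover of this move. If $y_a=b'$, then~$Z_T$ and $Z_{T-a-b}$ would agree off~$b'$, which they do not. This proves the claim.

Now consider a pair~$pq$ with $p\notin T'$. At most one $b\in T$ has $y_b=p$. At most one $b\in T$ has $y_b=q$ or $b'=q$, where we use the claim if $q\in T'$. So some $b\in T$ satisfies none of these equalities. For this~$b$, the pair~$pq$ has the same status in~$Z_T$ as in $Z_{T-b}$, and $(\ast)$ for $T-b$ gives $(\ast)$ for~$T$.
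\end{proof}

\noindent
Let~$W$ be the union of the parts of~$P$ that meet~$U$, and define~$W'$ in the same way.

\begin{lemma}\label{lem:parts}
The map~$\theta$ extends to an isomorphism $F[W]\to F'[W']$ that sends parts to parts and satisfies $\varphi(P^v)=P'^{\,\theta(v)}$ for all $v\in W$.
\end{lemma}

\begin{proof}
Let~$A$ be a part containing some $u\in U$. If~$A$ is large, use Lemma~\ref{lem:large}.

If $|A|=3$, apply Lemma~\ref{lem:triple} to the images of~$P$ and of the partition in which~$A$ is broken into singletons. As $\varphi(P^u)$ has more parts than~$P'$, we find that~$\varphi$ maps the three splits of~$A$ to the three splits of a part of~$P'$ of size three. This defines~$\theta$ on~$A$, consistently with Lemma~\ref{lem:theta}.

If $|A|=2$, then the part~$A'$ containing $\theta(u)$ has size two, by the previous cases for $\varphi^{-1}$. The vertices of~$A$ are exactly those whose split is~$P^u$, so~$\theta$ maps $A\cap U$ onto $A'\cap U'$. Extend this to a bijection $A\to A'$.

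By symmetry we obtain a bijection $W\to W'$ that sends parts to parts. It is an isomorphism because every edge between two different parts in~$W$ or in~$W'$ is visible.
\end{proof}

\noindent
The last lemma of this subsection is a first step towards the singletons.

\begin{lemma}\label{lem:slide}
Let $\{u,v\}$ and $\{w\}$ be parts of~$P$, where $u\in U$ and $uw\in E(F)$. Let~$Q$ be obtained from~$P$ by moving~$u$ to $\{w\}$. Then $\varphi(Q)$ is obtained from~$P'$ by moving $\theta(u)$ to a part of size one.
\end{lemma}

\begin{proof}
Put $S=P^u$. The partition $\varphi(Q)$ is adjacent to both ends of the pair move $P'\varphi(S)$. So it is obtained from~$P'$ by moving some $y\in\{\theta(u),\theta(v)\}$ to another part~$C$.

Let~$ub$ be a visible edge for~$P$. It is also visible for~$Q$, which has the same room as~$P$. Since $\{u,w\}$ is a part of~$Q$ with split~$S$, Lemma~\ref{lem:parts} applied to~$Q$ shows that $\varphi(Q)\varphi(S)$ is a pair move. So $C=\{w'\}$ for some~$w'$, and the label is~$yw'$.

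The cycle $QSP_{ub}Q^b$ is induced, because the difference set of each diagonal contains~$uw$ and a pair joining~$b$ to one of its partners in~$P$. By Lemma~\ref{lem:square}, $yw'\in D(\varphi(P_{ub}),\varphi(Q^b))$. Also, $Q^b,P_{ub},P^{ub}$ form a triangle, whose image contains a pair move with label $\theta(u)\theta(b)$. By Lemma~\ref{lem:triangle} this image has a common mover, which lies in both $\{\theta(u),\theta(b)\}$ and $\{y,w'\}$. As $\theta(b)\notin\{y,w'\}$ and $\theta(u)\ne w'$, we get $y=\theta(u)$.
\end{proof}

\subsection{Recovering the graph}

We now prove Theorem~\ref{thm:two}. Neither~$F$ nor~$F'$ has isolated vertices, and $k\ge\chi(G)+2$. Let~$F_0$ be the union of the components of~$F$ that contain two disjoint edges. Let~$F_1$ be the union of the other components, each of which is a star or a triangle. Define~$F_0'$ and~$F_1'$ similarly.

Choose a partition~$P$ with $\chi(G)$ parts and with as few singletons as possible. Subject to this, let it have as few singletons of degree at least two in~$F$ as possible. Put $P'=\varphi(P)$. The choice has three consequences.
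\begin{itemize}
\item[(P1)] No singleton can move to another part. In a part of size two, at most one vertex can move to another existing part.
\item[(P2)] Every neighbour in~$F$ of a singleton lies in a part of size two.
\item[(P3)] Every part in~$F_0$ with at least two vertices contains an end of a visible edge.
\end{itemize}
If (P1) failed, we could remove a part. If (P2) failed, we could move a vertex from a part of size at least three to a singleton, and have fewer singletons.

For (P3), consider a part that contains no end of a visible edge. It is not large. If it has size three, then by (P2) it is a component of~$F$. Suppose it is $\{u,v\}$. All its other neighbours are singletons, so by (P1) we may assume that~$v$ has degree one. If the component is not a star, then~$u$ is adjacent to a singleton~$w$ of degree at least two. Moving~$u$ to $\{w\}$ contradicts the choice of~$P$.

If~$F_0$ is non-empty, then~$P$ has a visible edge, so~$P'$ has room at least~$2$. If~$F$ has a triangle component, then by Lemma~\ref{lem:triple} the graph~$\B'$ contains two partitions whose numbers of parts differ by two. In both cases $k'\ge\chi(G')+2$. So the second assertion of the theorem follows from the first, and we assume $k'\ge\chi(G')+2$ from now on. In particular, the roles of~$G$ and~$G'$ can be exchanged.

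\begin{lemma}\label{lem:main}
There is an isomorphism $\theta:F_0\to F_0'$ that sends the parts of~$P$ to parts of~$P'$ and satisfies $\varphi(P^v)=P'^{\,\theta(v)}$ for every non-singleton~$v$ in~$F_0$.
\end{lemma}

\begin{proof}
It suffices to find an injective homomorphism $F_0\to F_0'$ with these properties. Exchanging~$G$ and~$G'$ then shows that~$F_0$ and~$F_0'$ have equally many vertices and edges.

Assume that~$F_0$ is non-empty. A component that contains a visible edge contains two disjoint edges. So $W'\subseteq V(F_0')$, and by (P3) the set~$W$ consists of the non-singletons of~$F_0$. We extend the map~$\theta$ of Lemma~\ref{lem:parts} to the singletons.

Let~$uw$ be an edge of~$F_0$ with~$w$ a singleton. By (P2), $u$ lies in a part $\{u,v\}$. Let $Q_{uw}$ be obtained from~$P$ by moving~$u$ to $\{w\}$.

\medskip\noindent
\textbf{Claim.} \emph{The partition $\varphi(Q_{uw})$ is obtained from~$P'$ by moving $\theta(u)$ to a part of size one.}

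\medskip\noindent
If $u\in U$, this is Lemma~\ref{lem:slide}. So suppose $u\notin U$, and hence $v\in U$. As before, $\varphi(Q_{uw})$ is obtained by moving some $y\in\{\theta(u),\theta(v)\}$ to another part~$C$. If $y=\theta(u)$, then $|C|=1$ because $\theta(u)\notin U'$, and we are done.

Suppose $y=\theta(v)$. If $|C|\ge2$, then $C\subseteq W'$ and~$v$ can move to the part $\theta^{-1}(C)$, contrary to (P1). If $|C|=1$, then Lemma~\ref{lem:slide} for $\varphi^{-1}$ says that~$v$ is a mover of $PQ_{uw}$, whereas its only mover is~$u$. This proves the claim.

\medskip
Write $\{f(u,w)\}$ for the part of size one in the claim. Then~$\varphi$ maps the pair move $P^uQ_{uw}$, whose label is~$uw$, to a pair move with label $\theta(u)f(u,w)$. We show that for two such edges $u_1w_1$ and $u_2w_2$,
\begin{equation}\label{eq:f}
f(u_1,w_1)=f(u_2,w_2)\quad\Longleftrightarrow\quad w_1=w_2 .
\end{equation}
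This is clear if $u_1=u_2$, since~$\varphi$ is injective. Otherwise, by (P1), $u_1$ and~$u_2$ lie in different parts $\{u_1,v_1\}$ and $\{u_2,v_2\}$. Suppose $w_1=w_2=w$, and let
\[
Y_1=u_1w|u_2|v_1|v_2,\qquad Y_2=u_2w|u_1|v_1|v_2 .
\]
The cycle $Q_{u_1w}P^{u_1}Y_2Y_1$ is induced, as the difference set of each diagonal contains $u_1w$ and $u_2v_2$. The same holds with the indices exchanged. So the two pair moves are coupled, and the labels of their images share a vertex. This vertex can only be $f(u_1,w)=f(u_2,w)$. Conversely, if $f(u_1,w_1)=f(u_2,w_2)$, then the same construction at~$P'$ shows that the images are coupled. So $u_1w_1$ and $u_2w_2$ share a vertex, which gives $w_1=w_2$.

Every singleton~$w$ of~$F_0$ has a neighbour~$u$. By~\eqref{eq:f}, setting $\theta(w)=f(u,w)$ gives a well-defined injective extension of~$\theta$. No two singletons of~$P$ are adjacent, so this extension preserves all edges of~$F_0$. Its image lies in~$F_0'$.
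\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It remains to show that $F_1\cong F_1'$. A neighbour~$Q$ of~$P$ \emph{belongs to} the component of~$F$ that contains the pairs in $D(P,Q)$, and similarly for~$P'$. Neighbours that belong to different components are non-adjacent.

If~$Q$ belongs to~$F_0$, then by (P1) it is equal or adjacent to a split~$P^v$ with~$v$ in~$F_0$. So $\varphi(Q)$ belongs to~$F_0'$ by Lemma~\ref{lem:main}. That lemma also shows that~$F_0$ and~$F_0'$ account for equally many neighbours, since~$P$ and~$P'$ both have positive room if~$F_0$ is non-empty. Hence~$\varphi$ maps the neighbours of~$P$ that belong to~$F_1$ onto the neighbours of~$P'$ that belong to~$F_1'$.

Since~$P$ is optimal and has positive room, a component of~$F_1$ with~$m$ edges contributes a clique of exactly~$m$ neighbours of~$P$. A component of~$F_1'$ with~$m$ edges contributes a clique of at most~$m$ neighbours of~$P'$, with one exception. A triangle divided as $uv|w$ contributes a $K_4$ minus an edge when~$P'$ has positive room. This exception cannot occur, since the corresponding neighbours of~$P$ induce a disjoint union of cliques. Thus $|E(F_1)|\le|E(F_1')|$, and by symmetry equality holds.

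So every component of~$F_1'$ contributes a clique whose size is its number of edges, and~$\varphi$ matches the components of~$F_1$ with those of~$F_1'$, preserving the number of edges. By Lemma~\ref{lem:triple}, a triangle is matched with a triangle. By symmetry, $F_1$ and~$F_1'$ have equally many triangles. Stars are determined by their number of edges, so $F_1\cong F_1'$.
\end{proof}

\section{One spare colour --- proofs and examples}\label{sec:one}

With one spare colour there are no links. In their place we use the fact that two moves can usually be performed together, much as in~\cite{BBHHHP,HSTT}.

\begin{lemma}\label{lem:commute}
Let $Q_1,Q_2$ be distinct non-adjacent neighbours of a partition~$P$, obtained by moving~$u$ and~$v$ respectively. Let~$A$ be the set of partners of~$u$ in~$Q_1$ other than~$v$. Let~$B$ be the set of partners of~$v$ in~$Q_2$ other than~$u$. If $uv\in E(F)$ or $A\ne B$, then~$Q_1$ and~$Q_2$ have a common neighbour $R\ne P$ that agrees with~$Q_2$ off~$u$.
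\end{lemma}

\begin{proof}
Delete~$u$ and~$v$ from~$P$. Each of~$A$ and~$B$ is now a part or is empty. Form~$R$ by adding~$u$ to~$A$ and~$v$ to~$B$, placing them together if $A=B$. All parts of~$R$ are cliques. A new part is created only if~$A$ or~$B$ is empty, and then only one, so $|R|\le\max\{|Q_1|,|Q_2|\}$.

By construction, $R$ agrees with~$Q_1$ off~$v$ and with~$Q_2$ off~$u$. If~$R$ were one of $P,Q_1,Q_2$, then~$Q_1$ and~$Q_2$ would agree off a single vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Neither graph has a universal vertex, and both complements contain triangles. By Theorem~\ref{thm:two} we may therefore assume that $k=\chi(G)+1$ and $k'=\chi(G')+1$. By symmetry it suffices to show that~$G$ is isomorphic to a subgraph of~$G'$. This is clear if~$G$ has only three vertices, so assume that it has more.

Let $\varphi:\B\to\B'$ be an isomorphism. Let~$P$ be a partition with $\chi(G)$ parts, all of size at least three, and put $P'=\varphi(P)$. The splits~$P^v$ are distinct, and two of them are adjacent only if they come from the same part of size three.

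If~$u$ and~$v$ lie in different parts, then $D(P^u,P^v)$ consists of two vertex-disjoint stars with at least two leaves each. Since~$P$ has room~$1$, Observation~\ref{obs:common} gives the following.
\begin{quote}
$(\dagger)$\quad The common neighbours of~$P^u$ and~$P^v$ are~$P$ and, if $uv\in E(F)$, also~$P_{uv}$.
\end{quote}

For each vertex~$v$ we will choose a mover~$v'$ of $P'\varphi(P^v)$, in such a way that $v\mapsto v'$ is injective. Non-adjacent neighbours of~$P'$ have no mover in common. So we only need to choose three distinct movers for each part $\{x_1,x_2,x_3\}$ of size three. Put $Q_i=\varphi(P^{x_i})$, and let~$M_i$ be the set of movers of $P'Q_i$.

Suppose that some~$t$ lies in all three sets~$M_i$. Take a vertex~$v$ outside the part, let $Q=\varphi(P^v)$, and let~$s$ be a mover of $P'Q$. Note that $s\ne t$. If $st\notin E(F')$, then the sets of partners of~$t$ other than~$s$ in $Q_1,Q_2,Q_3$ are distinct. So, whether or not $st\in E(F')$, Lemma~\ref{lem:commute} applies to~$Q_i$ and~$Q$ for at least two values of~$i$, say $i=1,2$. It gives common neighbours $R_1,R_2\ne P'$ that agree with~$Q$, and hence with each other, off~$t$. By $(\dagger)$, $R_i=\varphi(P_{vx_i})$. But $D(P_{vx_1},P_{vx_2})$ contains the disjoint pairs $vx_1$ and $x_2x_3$, a contradiction.

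Thus $M_1\cap M_2\cap M_3=\varnothing$. If the sets~$M_i$ intersect pairwise, then they are the three $2$-subsets of a $3$-set, and we can choose distinct movers. Otherwise, say $M_1\cap M_2=\varnothing$. By Lemma~\ref{lem:triangle}, $P',Q_1,Q_2$ lie in a tetrahedron, and~$Q_3$ is its fourth member or the corresponding partition into three singletons. The latter has two more parts than some member of the tetrahedron, which is impossible as $k'=\chi(G')+1$. So $P',Q_1,Q_2,Q_3$ form a tetrahedron, and the three movers are distinct.

Finally, let~$u$ and~$v$ be adjacent in~$G$. They lie in different parts, and by $(\dagger)$ the only common neighbour of $\varphi(P^u)$ and $\varphi(P^v)$ is~$P'$. Lemma~\ref{lem:commute} gives $u'v'\notin E(F')$, so~$u'$ and~$v'$ are adjacent in~$G'$. Hence $v\mapsto v'$ embeds~$G$ in~$G'$.
\end{proof}

\noindent
We end with the examples.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
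Let~$F'$ be the disjoint union of the stars $K_{1,a_1},\ldots,K_{1,a_m}$, with centres $u_1,\ldots,u_m$. Let~$F$ be obtained from~$F'$ by making the centres pairwise adjacent. Let~$G$ and~$G'$ be their complements. They have no universal vertices, and they are not isomorphic since $m\ge2$.

In both graphs, each of the $L=a_1+\cdots+a_m$ leaves lies in a different part of any partition, either alone or with its centre. So $\chi(G)=\chi(G')=L$. Call a centre \emph{free} if it is not the partner of a leaf. In a partition of~$F$ with at most $L+1$ parts, the free centres form at most one part. In a partition of~$F'$ they are singletons, and there are at most $L+m$ parts.

In both cases, then, a partition amounts to an independent choice for each~$i$ among $a_i+1$ options: one of the leaves at~$u_i$, or being free. Partitions that differ only in the $i$th choice agree off~$u_i$. If they differ in two choices, then their difference set contains two disjoint pairs. So both Bell colouring graphs are isomorphic to $K_{a_1+1}\mathbin{\square}\cdots\mathbin{\square}K_{a_m+1}$.
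\end{proof}

\noindent
For $m=2$ and $a_1=a_2=1$ we obtain the isomorphism $\B_3(P_4)\cong\B_4(C_4)$ of Rozho\v{n} and \v{S}\'amal. Their other example has Bell colouring graph~$K_4$. These examples and ours suggest the following question. By Theorem~\ref{thm:two}, any further example must use exactly one spare colour on at least one side.

\begin{question}\label{q:last}
\textup{Let~$G$ and~$G'$ be non-isomorphic graphs without universal vertices, and suppose that $\B_k(G)\cong\B_{k'}(G')$ with $k>\chi(G)$ and $k'>\chi(G')$. Must $\B_k(G)$ be a Cartesian product of complete graphs?}
\end{question}

\end{document}
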